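# A short proof of Cuccagna's theorem on orbitally but not asymptotically stable ground states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuccagna showed that, when the linear operator has one eigenvalue on each side of its band, the small ground states of the septic discrete NLS are orbitally but not asymptotically stable. He also described the nearby dynamics. We give a short proof of the whole theorem. A single contraction produces an invariant manifold of quasi-periodic solutions. Differentiating its invariance equation shows that the modulation equations are already quadratic in the radiation. No normal form iteration, Darboux theorem, or dispersive estimate for the linearized operator is needed.

## 1. The theorem and its background

On $\ell^2(\mathbb Z)$ consider

$$\dot u=F(u):=-i\big(Hu-N(u)\big),\qquad H=-\Delta+q,\qquad N(u)=|u|^6u, \tag{1}$$

where $(\Delta u)(n)=u(n+1)+u(n-1)-2u(n)$. As in [C], assume:

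- **(H1)** $q$ is real and $|q(n)|\le Ce^{-|n|}$.
- **(H2)** Neither $Hu=0$ nor $Hu=4u$ has a nonzero bounded solution.
- **(H3)** The discrete spectrum of $H$ consists of $-E_0<0$ and $E_1>4$.

The eigenvalues are simple, with real normalized eigenvectors $\varphi_0,\varphi_1$. Let $P_c$ be the orthogonal projection onto $\{\varphi_0,\varphi_1\}^\perp$. We write $\|\cdot\|$ for the $\ell^2$ norm, and

$$\|u\|_{\ell^{2,\sigma}}=\|\langle n\rangle^\sigma u\|,\quad \|u\|_-=\|u\|_{\ell^{2,-2}},\quad (u,v)=\sum_n u(n)\overline{v(n)},\quad \Omega(u,v)=\operatorname{Im}(u,v).$$

Solutions of (1) are global, since $F$ is polynomial on $\ell^2$ and $\|u\|$ is conserved.

By bifurcation from a simple eigenvalue [CR], the small real solutions of $H\phi-\phi^7=-\omega\phi$ with $\omega$ near $E_0$ and $(\phi,\varphi_0)>0$ form a single curve. These are the ground states $\phi_\omega$, $E_0<\omega<E_0+\eta$.

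**Theorem** ([C, Theorem 1.4]). *If $\eta$ is small, the following holds for every $\omega_0\in(E_0,E_0+\eta)$, with constants $C,\epsilon_0>0$ depending on $\omega_0$.*

**(I)** *The ground state $\phi_{\omega_0}$ is not asymptotically stable. There are solutions $u_k$ such that, for every $\sigma>0$,*

$$\|u_k(0)-\phi_{\omega_0}\|_{\ell^{2,\sigma}}\to0,\qquad \inf_{\omega,\gamma,t}\|u_k(t)-e^{i\gamma}\phi_\omega\|_{\ell^{2,-\sigma}}>0\quad\text{for each }k.$$

**(II)** *If $\|u(0)-\phi_{\omega_0}\|\le\epsilon\le\epsilon_0$, then $u=e^{i\theta}(\phi_\omega+r)$ for all $t\in\mathbb R$, where $\theta,\omega\in C^1(\mathbb R,\mathbb R)$ and*

$$|\omega-\omega_0|+\|r\|\le C\epsilon,\qquad (\operatorname{Re}r,\phi_\omega)=(\operatorname{Im}r,\partial_\omega\phi_\omega)=0.$$

**(III)** *With the same $\theta$ and $\omega$,*

$$u=e^{i\theta}\big(\phi_\omega+z\xi_1(\omega)+\bar z\xi_2(\omega)+A(\omega,z)\big)+h. \tag{2}$$

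*Here $(\xi_1,\xi_2)$ is the internal mode of the linearization at $\phi_\omega$, with eigenvalue $\lambda(\omega)$. For some $h_+\in\ell^2$,*

$$\|\xi_1-\varphi_1\|_{\ell^1}+\|\xi_2\|_{\ell^1}\le C(\omega-E_0),\qquad \|A(\omega,z)\|_{\ell^{2,2}}\le C|z|^2,$$

$$\|h\|_{L^2_t\ell^{2,-2}}+\|h_+\|\le C\epsilon,\qquad \lim_{t\to+\infty}\|h(t)-e^{it\Delta}h_+\|=0. \tag{3}$$

*There are changes of variables*

$$z=\zeta+\alpha(\omega,\zeta)+\mathcal A,\qquad \omega=\varpi+\beta(\varpi,\zeta)+\mathcal C \tag{4}$$

*and a real function $d$ such that*

$$i\dot\zeta-\lambda(\omega)\zeta=d(\omega,|\zeta|^2)\zeta+\mathcal B,\qquad i\dot\varpi=\mathcal D, \tag{5}$$

$$|\alpha|+|\beta|\le C|\zeta|^2,\qquad |\mathcal A|+|\mathcal C|\le C|\zeta|\,\|h\|_-,\qquad |\mathcal B|+|\mathcal D|\le C\|h\|_-^2.$$

*The remainders $\mathcal A,\mathcal B$ are functions of $(\omega,\zeta,e^{-i\theta}h)$, and $\mathcal C,\mathcal D$ are functions of $(\varpi,\zeta,e^{-i\theta}h)$. As $t\to+\infty$,*

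$$(|\zeta|,\varpi)\to(\rho_+,\varpi_+),\qquad \big|\rho_+-|z(0)|\big|+|\varpi_+-\omega(0)|\le C\epsilon^2. \tag{6}$$

This statement corrects three slips in the arXiv text of [C].

- Formula (1.14) there has $\zeta\to0$. This would force local convergence to the ground states, contradicting (I) and [C, Lemma 6.1].
- The bound on $\varpi_+$ is printed with $\omega_0$ in place of $\omega(0)$. That version fails for $u(0)=\phi_{\omega_1}$ with $|\omega_1-\omega_0|\asymp\epsilon$.
- The factor $e^{i\theta}$ on $A$, and the factor $e^{-i\theta}$ in the arguments of the remainders, are omitted there. Gauge invariance requires them, and they affect no estimate.

### Previous proofs

The proof in [C] uses four infinite normal form iterations. It also develops wave operators and dispersive estimates for the non-selfadjoint linearization.

The simplest earlier approach I know is Maeda's [M]. He constructs the small quasi-periodic solutions and proves that every small solution is asymptotic to this family plus a free wave. He allows more general potentials and eigenvalue positions, and takes the opposite sign of the nonlinearity, which is immaterial here. To obtain usable modulation equations, he builds coordinates with a fixed radiation space, proves a Darboux theorem in them, and rewrites the equation in the new variables. His theorem does not contain the precise form of (III).

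### What is new

We show that this coordinate machinery is unnecessary. The identity (13) below replaces it. Sections 2 and 3 then contain all the long-time analysis, and orbital stability follows without an energy argument. Sections 4–6 translate the result into Cuccagna's variables.

Several ideas are borrowed. The quasi-periodic family and its construction by contraction are Maeda's. We shorten the construction by working in one algebra of power series, which gives the multilinear estimates, analyticity and the ground states together. The cancellation in (13) extends the familiar one for solitons (see [GNT]), in the spirit of the refined profiles of [CM]. The dispersive bootstrap is that of the one-eigenvalue problem [CT, KPS].

### Quoted results

Apart from general theorems of analysis, we use only the following linear facts [EKT]. If $\sum\langle n\rangle^2|q(n)|<\infty$ and (H2) holds, then $H$ is purely absolutely continuous on $[0,4]$, and

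$$\|e^{-itH}P_c\|_{\ell^1\to\ell^\infty}\le C\langle t\rangle^{-1/3},\qquad \|e^{-itH}P_c\|_{\ell^{2,2}\to\ell^{2,-2}}\le C\langle t\rangle^{-3/2}. \tag{7}$$

## 2. The invariant manifold and part (I)

Put $e_k=-E_0+k(E_0+E_1)$ for $k\in\mathbb Z$. Then $e_0,e_1$ are the eigenvalues of $H$, and no $e_k$ lies in $[0,4]$. Let $P_k$ be the orthogonal projection onto $\ker(H-e_k)$, which is zero unless $k\in\{0,1\}$. On $\ell^2$,

$$\|(H+P_k-e_k)^{-1}\|\le \frac{C}{1+|k|}. \tag{8}$$

For a small fixed $\mu>0$, the same bound holds on the space $W$ with norm $\|e^{\mu|n|}u\|$. Indeed, conjugation by $e^{\mu|n|}$ changes $\Delta$ by $O(\mu)$ in operator norm. By a Neumann series, $\varphi_j=-(-\Delta-e_j)^{-1}q\varphi_j$ therefore decays exponentially. Conjugation thus changes $H+P_k$ by $O(\mu)$, uniformly in $k$, and another Neumann series gives (8) on $W$.

The space $W$ is a Banach algebra under pointwise multiplication. Its dual $W^*$ has norm $\|e^{-\mu|n|}u\|\le C\|u\|_-$.

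For $p=(p_0,p_1)\in\mathbb C^2$ write $I=(I_0,I_1)=(|p_0|^2,|p_1|^2)$. Primes denote real derivatives. A map is *equivariant* if it commutes with multiplication by every $e^{i\gamma}$.

**Lemma 1.** *Near $p=0$ there are an equivariant real-analytic map $\Psi(p)\in W$ and real-valued analytic functions $\nu_0(I),\nu_1(I)$ such that*

$$\Psi'(p)X(p)=F(\Psi(p)),\qquad X(p):=-i(\nu_0p_0,\nu_1p_1). \tag{9}$$

*The series of $\Psi$ in $(p,\bar p)$ has real coefficients, and equals $p_0\varphi_0+p_1\varphi_1$ plus terms of degree at least seven. Moreover, $\nu_j(0)=e_j$ and*

$$\nu_0(I_0,0)=-E_0-\|\varphi_0\|_{\ell^8}^8I_0^3+O(I_0^4).$$

*Proof.* Consider series $f=\sum_{m,l\in\mathbb N_0^2}f_{ml}\,p^m\bar p^{\,l}$ whose coefficients are real elements of $W$, with norm

$$|f|_\rho=\sum\|f_{ml}\|_W\,\rho^{|m|+|l|}.$$

Use the analogous norm for scalar series. These norms are submultiplicative and invariant under conjugation. Let $\mathcal X$ be the Banach space of $W$-valued series containing only terms with $|m|-|l|=1$. Such series are equivariant, and $N(f)=f^4\bar f^3$ maps $\mathcal X$ to itself.

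Let $D_j$ multiply $p^m\bar p^{\,l}$ by $m_j-l_j$. With $\nu_j=e_j+c_j(I)$ and $L=H-e_0D_0-e_1D_1$, equation (9) reads

$$L\Psi=N(\Psi)+\sum_jc_jD_j\Psi. \tag{10}$$

Each monomial in $\mathcal X$ has $m-l=(1-k,k)$ for some integer $k$, and $L$ acts on its coefficient as $H-e_k$. Let $K$ act on that coefficient as $P_k$. By (8), both $R=(L+K)^{-1}$ and $RD_j$ are bounded on $\mathcal X$, uniformly in $\rho$. All these operators commute with each other and with multiplication by scalar series in $I$.

Write $\Psi=p_0\varphi_0+p_1\varphi_1+\psi$. The monomials with $k=j\in\{0,1\}$ are exactly the $p_jI^l$. Hence

$$KN(\Psi)=-\sum_jc_j(I)\,p_j\varphi_j$$

defines real series $c_j$, linear in $N(\Psi)$, with $|c_j|_\rho\le C\rho^{-1}|N(\Psi)|_\rho$.

On the ball $\{\psi\in\ker K:|\psi|_\rho\le\rho\}$, the map

$$\psi\longmapsto R(1-K)N(\Psi)+\sum_jc_jRD_j\psi$$

takes values in $\ker K$, has size $O(\rho^7)$, and has Lipschitz constant $O(\rho^6)$. For small $\rho$ it has a fixed point. Applying $L+K$ gives (10) coefficient by coefficient, and the series can be differentiated termwise for $|p_j|<\rho$.

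Iteration from $\psi=0$ produces only terms of degree at least seven. The coefficient of $I_0^3$ in $c_0$ is $-(\varphi_0^7,\varphi_0)$. ∎

We restrict $p$ to a small polydisc on which $\Psi$ is an embedding, and call the image $\mathcal M$. The flow of $X$ is

$$p^t=(e^{-i\nu_0t}p_0,\;e^{-i\nu_1t}p_1),$$

and by (9) each curve $\Psi(p^t)$ solves (1).

Taking $p=(a,0)$ with $a>0$ gives a real standing wave on the bifurcating branch. Thus

$$\phi_\omega=\Psi(a,0),\qquad \omega=-\nu_0(a^2,0)=E_0+\|\varphi_0\|_{\ell^8}^8a^6+O(a^8). \tag{11}$$

For small $a>0$ we have $d\omega/da>0$. Let $a_0$ correspond to $\omega_0$.

**Proof of (I).** For large $k$, take $u_k(t)=\Psi(p^t)$ with $p=(a_0,1/k)$. Then $u_k(0)\to\phi_{\omega_0}$ in $W$. The orbit of $u_k$ lies in the image of the torus $\{|p_0|=a_0,\ |p_1|=1/k\}$. All the states $e^{i\gamma}\phi_\omega$ lie in the image of a closed disc in $\{p_1=0\}$. These two images are disjoint and compact in $\ell^{2,-\sigma}$, so their distance is positive. ∎

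## 3. The dynamics of all small solutions

For small $u\in W^*$ there is a unique small $p=p(u)$ such that

$$u=\Psi(p)+v,\qquad \Omega(v,\Psi'(p)y)=0\quad\text{for all }y\in\mathbb C^2. \tag{12}$$

This follows from the implicit function theorem at $(u,p)=(0,0)$, because $\Omega$ is nondegenerate on $\mathbb C\varphi_0+\mathbb C\varphi_1$. The map $p(u)$ is real-analytic and equivariant.

Put $S=L^\infty_t\ell^2\cap L^6_t\ell^\infty\cap L^2_t\ell^{2,-2}$.

**Proposition 2.** *If $\delta$ is small, every solution with $\|u(0)\|\le\delta$ satisfies:*

- **(a)** $|\dot p-X(p)|\le C\|v\|_-^2$.
- **(b)** $\|v\|_S\le C\|v(0)\|$.
- **(c)** *As $t\to+\infty$, $\|v(t)\|_-\to0$ and $\|v(t)-e^{it\Delta}h_+\|\to0$, for some $h_+$ with $\|h_+\|\le C\|v(0)\|$.*

*Proof.* Conservation of $\|u\|$ makes (12) valid for all time, with $|p|+\|v\|\le C\delta$.

**(a)** Put $Y=\dot p-X(p)$. By (9),

$$\dot v=F(\Psi+v)-F(\Psi)-\Psi'Y=F'(\Psi)v+Q-\Psi'Y,\qquad |Q(n)|\le C|v(n)|^2.$$

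Differentiating (12) in time gives

$$\Omega(F'(\Psi)v+Q-\Psi'Y,\Psi'y)+\Omega\big(v,\Psi''(X+Y,y)\big)=0.$$

Differentiating (9) in the direction $y$ gives

$$\Psi''(X,y)=F'(\Psi)\Psi'y-\Psi'X'y.$$

The last term is $\Omega$-orthogonal to $v$, by (12). Also, $F'(\Psi)$ is skew for $\Omega$, because $H-N'(\Psi)$ is symmetric for $\operatorname{Re}(\cdot,\cdot)$. The two terms containing $F'$ therefore cancel, leaving

$$\boxed{\ \Omega(\Psi'Y,\Psi'y)-\Omega\big(v,\Psi''(Y,y)\big)=\Omega(Q,\Psi'y).\ } \tag{13}$$

The left side is a small perturbation of the nondegenerate form $\operatorname{Im}\sum Y_j\bar y_j$. The right side is $O(\|v\|_-^2|y|)$, since $\Psi'y$ decays exponentially. This proves (a).

**(b)** If $x=P_cx$ solves $i\dot x=Hx+P_c(f+g)$, then on any time interval containing $0$,

$$\|x\|_S\le C\big(\|x(0)\|+\|f\|_{L^1\ell^2}+\|g\|_{L^2\ell^{2,2}}\big). \tag{14}$$

This is a standard consequence of (7). The homogeneous estimate follows by $TT^*$, using the Hardy–Littlewood–Sobolev inequality for $L^6\ell^\infty$ and Young's inequality for $L^2\ell^{2,-2}$. Minkowski's inequality then handles $f$. For $g$, the $L^2\ell^{2,-2}$ bound is Young's inequality, and the $L^\infty\ell^2$ bound is dual to the homogeneous estimate. The $L^6\ell^\infty$ bound follows by composing the dual and homogeneous estimates and applying the Christ–Kiselev lemma [CK], since $2<6$.

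Now write $i\dot v=Hv-N(v)-g$, where

$$g=N(\Psi+v)-N(\Psi)-N(v)+i\Psi'Y.$$

The first three terms together are bounded pointwise by $C|\Psi||v|$. With (a), this gives $\|g\|_{\ell^{2,2}}\le C\delta\|v\|_-$. Also,

$$\|N(v)\|_{L^1\ell^2}\le\|v\|_{L^6\ell^\infty}^6\|v\|_{L^\infty\ell^2}.$$

By (12) and Lemma 1,

$$\|v-P_cv\|_W\le C\delta^6\|v\|_-. \tag{15}$$

Applying (14) to $P_cv$ on $[-T,T]$ therefore yields

$$\|v\|_S\le C\|v(0)\|+C\delta\|v\|_S+C\|v\|_S^7.$$

Continuity in $T$ proves (b).

**(c)** By (b) and (14), applied on intervals far from $0$, the function $e^{itH}P_cv(t)$ is Cauchy in $\ell^2$ as $t\to+\infty$. Since $q$ is trace class, $e^{-it\Delta}e^{-itH}P_c$ converges strongly, by the Kato–Rosenblum theorem [RS]. Hence $P_cv(t)-e^{it\Delta}h_+\to0$ for some $h_+$ with $\|h_+\|\le C\|v(0)\|$.

A free wave tends weakly to zero in $\ell^2$, and so strongly to zero in $\ell^{2,-2}$. Now (15) gives $\|v\|_-\to0$ and $\|v-P_cv\|\to0$. ∎

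Since $X$ preserves each $|p_j|$, parts (a) and (b) show that

$$|p_0(t)|\text{ and }|p_1(t)|\text{ have total variation at most }C\|v(0)\|^2. \tag{16}$$

## 4. Proof of (II)

Apply the implicit function theorem as in (12), but to the surface $\Psi(b,0)$, $b\in\mathbb C$. This gives an equivariant real-analytic function $b(u)$ near $0\in W^*$ such that

$$\Omega\big(u-\Psi(b,0),\Psi'(b,0)(y,0)\big)=0\quad\text{for all }y\in\mathbb C.$$

When $b\ne0$, set

$$\theta=\arg b,\qquad \omega=-\nu_0(|b|^2,0),\qquad r=e^{-i\theta}u-\phi_\omega.$$

The condition defining $b$ says that $\Omega(r,i\phi_\omega)=\Omega(r,\partial_\omega\phi_\omega)=0$. These are the orthogonality conditions in (II).

From now on constants may depend on $\omega_0$. If $\|u(0)-\phi_{\omega_0}\|\le\epsilon$, then $|p(0)-(a_0,0)|+\|v(0)\|\le C\epsilon$. By (16) and Proposition 2(b), for all $t$,

$$\big||p_0|-a_0\big|+|p_1|+\|v\|\le C\epsilon.$$

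So $u(t)$ stays within $C\epsilon$ in $\ell^2$ of the circle $\{e^{i\gamma}\phi_{\omega_0}\}$. Since $b$ is Lipschitz and $b(e^{i\gamma}\phi_{\omega_0})=e^{i\gamma}a_0$, part (II) follows, with $\theta(t)$ a continuous choice of argument. ∎

## 5. Proof of (III)

### The internal mode

Put $\Lambda(I)=\nu_1(I)-\nu_0(I)$. With $a$ and $\omega$ related by (11), define

$$\lambda(\omega)=\Lambda(a^2,0),\qquad \Xi_\omega y=y\xi_1(\omega)+\bar y\xi_2(\omega):=\Psi'(a,0)(0,y).$$

By Lemma 1, $\xi_1$ and $\xi_2$ are real, and

$$\|\xi_1-\varphi_1\|_W+\|\xi_2\|_W\le Ca^6\le C(\omega-E_0).$$

The linearization in the rotating frame is the $\Omega$-skew operator $\mathcal L=F'(\phi_\omega)-i\omega$. Equivariance and (9) give $\Psi'(p)(X(p)-i\omega p)=F(\Psi)-i\omega\Psi$. Differentiate this at $p=(a,0)$, where $X(p)=i\omega p$. For a real constant $c$ we get

$$\mathcal L\,\Psi'(a,0)y=\Psi'(a,0)\big(ic\operatorname{Re}y_0,\,-i\lambda y_1\big).$$

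Thus $\mathcal L\Xi_\omega y=\Xi_\omega(-i\lambda y)$, which says that $(\xi_1,\xi_2)$ is the internal mode. Moreover, $\mathcal L^2$ vanishes on $\operatorname{span}_{\mathbb R}\{i\phi_\omega,\partial_\omega\phi_\omega\}$ and equals $-\lambda^2\neq0$ on $\Xi_\omega\mathbb C$. Skewness gives

$$\Omega(\Xi_\omega y,i\phi_\omega)=\Omega(\Xi_\omega y,\partial_\omega\phi_\omega)=0. \tag{17}$$

Let $z$ be the usual internal-mode coordinate of $r$, defined by $\Omega(r-\Xi_\omega z,\Xi_\omega y)=0$ for all $y\in\mathbb C$.

### The new variables

Call a function an *observable* if it is smooth on a $W^*$-neighbourhood of the circle $\{e^{i\gamma}\phi_{\omega_0}\}$ and invariant under $u\mapsto e^{i\gamma}u$. We shrink the neighbourhood as needed, so that the finitely many derivatives we use are bounded. Both $\omega$ and $z$ are observables.

Using $p=p(u)$, define

$$\vartheta=\arg p_0,\qquad \varpi=-\nu_0(I_0,0),\qquad w=e^{-i\vartheta}p_1.$$

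Proposition 2(a) gives

$$|\dot I|+|\dot\varpi|+|i\dot w-\Lambda(I)w|\le C\|v\|_-^2. \tag{18}$$

These equations already have the form (5), except that the frequency is a function of $(\varpi,|w|^2)$. The next lemma, proved in Section 6, serves only to express it through $\omega$.

**Lemma 3.** *There are a smooth real function $d$ and an observable $s$, equal to $1$ on the ground states, such that $\zeta=sw$ satisfies*

$$i\dot\zeta=\big(\lambda(\omega)+d(\omega,|\zeta|^2)\big)\zeta+O(\|v\|_-^2).$$

### Comparing the variables

Let $G$ be any of the observables $\theta-\vartheta$, $\omega-\varpi$, $z-w$, $\zeta-w$, where $\theta-\vartheta$ is chosen near zero. Write $\pi u=\Psi(p(u))$. We claim that

$$|G(\pi u)|\le C|w|^2,\qquad |G(u)-G(\pi u)|\le C|w|\,\|v\|_-. \tag{19}$$

For the first bound, Taylor's formula gives

$$\pi u=e^{i\vartheta}(\phi_\varpi+\Xi_\varpi w)+O(|w|^2)\quad\text{in }W. \tag{20}$$

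By (17), the coordinates $(\theta,\omega,z)$ of the leading term are exactly $(\vartheta,\varpi,w)$. Also $s(\pi u)=1+O(|w|)$. The first bound follows.

For the second, note that $G=0$ wherever $w=0$, since (12) then gives $b=p_0$ and $z=0$. As $w$ is a submersion, Hadamard's lemma gives, locally,

$$G=G_1\operatorname{Re}w+G_2\operatorname{Im}w$$

with smooth $G_1,G_2$. The bound follows because $w(\pi u)=w(u)$ and $u-\pi u=v$.

### Conclusion

By the first bound in (19), each of $(\omega,z)$, $(\omega,\zeta)$ and $(\varpi,\zeta)$ is a local chart on $\mathcal M$ modulo phase. We can therefore define smooth functions $A,\alpha,\beta$ by requiring that (2) and (4) hold on $\mathcal M$ with $h=\mathcal A=\mathcal C=0$. By (19) and (20),

$$\|A\|_W\le C|z|^2,\qquad |\alpha|+|\beta|\le C|\zeta|^2.$$

For general $u$, let (2) and (4) define $h,\mathcal A,\mathcal C$. Subtract from these identities the same identities at $\pi u$. By (19), each of $\theta,\omega,z,\zeta$ changes by $O(|w|\|v\|_-)$, while $\varpi$ is unchanged. Hence

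$$\|h-v\|_W+|\mathcal A|+|\mathcal C|\le C|w|\,\|v\|_-.$$

Since $|\zeta|\asymp|w|\le C\epsilon$, we get $\|h\|_-\asymp\|v\|_-$ and the stated bounds on $\mathcal A,\mathcal C$. Proposition 2 now gives (3). Lemma 3 and (18) give (5), with the bounds on $\mathcal B,\mathcal D$.

By (3) and (5), both $|\zeta|$ and $\varpi$ have total variation $O(\epsilon^2)$. Together with (4) at $t=0$, this gives (6).

Finally, fix a small value of $e^{-i\theta}h$ in (2). The resulting maps from $(\omega,z)$ to $(\omega,\zeta)$ and to $(\varpi,\zeta)$ are $C^1$-close to the identity, and so are injective. Thus either pair, together with $e^{-i\theta}h$, determines $u$ up to phase. The remainders are gauge invariant, so they are functions of the stated arguments. ∎

## 6. Proof of Lemma 3

We first choose $d$ so that the frequency is correct on average. We then remove the oscillating error by a change of phase.

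### Step 1: the average

For a function $G$ of $u$, let $[G](I)$ be the mean of $G\circ\Psi$ over the torus $\{|p_j|^2=I_j\}$. Averaging a power series in $(p,\bar p)$ keeps only the monomials $I^l$. Hence

$$\Gamma(I):=\Lambda(I)-[\lambda(\omega)]=\Lambda(I)-[\Lambda(|b|^2,0)]$$

is analytic near $I=0$. It vanishes when $I_1=0$.

If $\Gamma\equiv0$, put $d=0$ and $\kappa=1$. Otherwise write $\Gamma=I_1^kf(I)$, with $k\ge1$ and $f(\cdot,0)\not\equiv0$. Zeros of $f(\cdot,0)$ are isolated. After decreasing $\eta$, we therefore have $f(a^2,0)\neq0$ along the whole branch (11). Define

$$d(\omega,J)=f(a^2,0)J^k,\qquad \kappa(I)=\left(\frac{f(I)}{[f(|b|^2,0)]}\right)^{1/(2k)},$$

with $a$ and $\omega$ related by (11). The function $\kappa$ is smooth and positive near $(a_0^2,0)$, and equals $1$ when $I_1=0$.

In both cases the real observable

$$G=\lambda(\omega)+d(\omega,\kappa^2I_1)-\Lambda(I)$$

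satisfies $[G]=0$. It suffices to find a real observable $\chi$, vanishing on the ground states, such that

$$\dot\chi=G+O(\|v\|_-^2). \tag{21}$$

Indeed, for $s=\kappa e^{-i\chi}$ we then have $|\zeta|^2=\kappa^2I_1$, and (18) gives $i\dot\zeta=(\Lambda+G)\zeta+O(\|v\|_-^2)$.

### Step 2: the phase

By Taylor's formula in $W^*$,

$$G(u)=G(\Psi(p))+\Omega(v,g(p))+O(\|v\|_-^2),$$

where $g(p)\in W$ is smooth and equivariant. We seek $\chi=\chi_0(p)+\Omega(v,B(p))$, with $B(p)\in W$ smooth and equivariant. Proposition 2(a), the equation for $v$, and the skewness of $F'$ give

$$\dot\chi=\chi_0'X+\Omega\big(v,B'X-F'(\Psi)B\big)+O(\|v\|_-^2).$$

Let $\Pi_p$ be the real-linear projection of $W$ onto $P_cW$ along $\Psi'(p)\mathbb C^2$. It is smooth for small $p$, and $\Pi_0=P_c$. By (12), equation (21) holds if $B$ takes values in $P_cW$ and

$$\chi_0'X=G\circ\Psi,\qquad B'X=\Pi_p\big(F'(\Psi)B+g\big). \tag{22}$$

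Both equations are linear ODEs along the flow $p^t$. With $\tau=2\pi/\Lambda(I)$, this flow satisfies $p^{t+\tau}=e^{-i\nu_0\tau}p^t$. Thus $G(\Psi(p^t))$ is $\tau$-periodic, with mean $[G]=0$. Integration by parts shows that

$$\chi_0(p)=\frac1\tau\int_0^\tau t\,G(\Psi(p^t))\,dt$$

solves the first equation. It vanishes when $p_1=0$, because there $G\circ\Psi=[G]=0$.

For the second equation, consider the boundary value problem in $P_cW$

$$\dot y=\Pi_{p^t}\big(F'(\Psi(p^t))y+g(p^t)\big),\qquad e^{i\nu_0\tau}y(\tau)=y(0).$$

Let $M(p)$ be the map $y(0)\mapsto e^{i\nu_0\tau}y(\tau)$ for the homogeneous equation. It is smooth in operator norm for all small $p$, and

$$M(0)=\exp\left(-2\pi i\,\frac{H-e_0}{e_1-e_0}\right).$$

By (8), no $e_k$ belongs to the spectrum of $H$ on $P_cW$. The spectral mapping theorem shows that $1-M(0)$ is invertible, and hence so is $1-M(p)$ for small $p$. The boundary value problem therefore has a unique solution $y_p$, smooth in $p$.

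Set $B(p)=y_p(0)$. By gauge invariance, $e^{i\nu_0\tau}y_p(t+\tau)$ solves the same initial value problem as $y_p(t)$, so the two agree for all $t$. Uniqueness for the boundary value problem then shows that $B$ is equivariant and that $B(p^t)=y_p(t)$. Differentiating at $t=0$ gives the second equation in (22).

On the ground states $v=0$ and $\chi_0=0$, so $\chi=0$. This proves Lemma 3 and completes the proof of the theorem. ∎
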